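# Exact Solutions and Sharp Limits for a Running Hubble Constant in Generalized Brans-Dicke Theory and $f(R)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when a self-interacting Brans-Dicke field can produce the running Hubble constant $H_0(1+z)^{-\delta}$ that has been proposed as a remedy for the Hubble tension. The potential is arbitrary, and metric $f(R)$ gravity is included as the case $\omega=0$. The running can be reproduced exactly at all redshifts if and only if $\omega$ lies below an explicit value $\omega_c(\delta)$, which is 1787 for dust and $\delta=0.02$. Below this value, each positive present $\dot G/G$ selects exactly one potential with a matter era. For $\omega=0$ we obtain $f(R)$ theories without ghost or tachyon, in closed form when radiation is neglected. We then drop the power law and derive a sharp lower bound on the expansion rate at finite redshift. For $\omega\ge40000$, a non-negative potential and the true present densities, the effective Hubble constant falls by less than 4.1% up to recombination, whereas the tension calls for 7.7%. These results reverse an earlier conclusion that favoured Brans-Dicke theory over $f(R)$ gravity.

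## 1 Introduction

The standard cosmological model accounts for the present acceleration by a cosmological constant. Dynamical dark energy and modified gravity are the main alternatives, and both have gained interest from the Hubble tension. The distance ladder gives $H_0=73.04\pm1.04$ km s$^{-1}$Mpc$^{-1}$ [1], while the CMB gives $67.4\pm0.5$ in the same units [2].

One proposal is that the inferred constant depends on redshift. It is described by
$$
\mathcal H(z)=\frac{H(z)}{E(z)},\qquad E^2=\Omega_m(1+z)^3+\Omega_r(1+z)^4+\Omega_\Lambda ,\qquad E(0)=1. \tag{1}
$$
Binned supernova samples have been fitted with
$$
\mathcal H(z)=H_0(1+z)^{-\delta},\tag{2}
$$
with $\delta=0.009\pm0.004$ in [3], and this law has been extrapolated to recombination and beyond [4]. The significance of the trend is debated [5].

Generalized Brans-Dicke theory (GBD), meaning Brans-Dicke theory [6] with a potential, offers a possible origin for (2), and so does $f(R)$ gravity. Bisabr [7] compared the two for an exponential potential, assuming a constant rate of energy transfer. He concluded that GBD with $\omega>40000$ accounts for $\delta=0.02$, while $f(R)$ gravity has the wrong late-time behaviour. Schiavone, Montani and Bombacigno [8] found approximate and numerical $f(R)$ solutions at low redshift and left their extension towards the CMB open. Later $f(R)$ models met a tachyonic scalar and removed it with an extra dynamical condition [9] or with decaying dark energy [10].

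We solve this problem for all potentials and all $\omega\ge0$. Our starting point is the known reconstruction of a scalar-tensor or $f(R)$ theory from its expansion history [11, 12]. The new step is to decide when the reconstruction exists globally and defines a single-valued potential. We also bound the fall of $\mathcal H$ without assuming (2). Solar System limits on phantom behaviour near $z=0$ were studied in [13], and a potential-independent bound on a dark matter coupling was recently obtained from a fitted expansion history [14]. Our bound concerns a universal coupling and is optimized over all expansion histories.

## 2 The Model

We take the action used in [7], in units with $8\pi G=1$ today:
$$
S=\frac12\int d^4x\sqrt{-g}\Big\{\phi R-\frac{\omega}{\phi}(\nabla\phi)^2-V(\phi)\Big\}+S_m .\tag{3}
$$
Here $\phi>0$, its present value is 1, and $\omega\ge0$ is constant. We stay in the Jordan frame, where matter is conserved and redshifts are measured. The field equations are
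$$
\phi G_{\mu\nu}=T_{\mu\nu}+\nabla_\mu\nabla_\nu\phi-g_{\mu\nu}\Box\phi+\frac{\omega}{\phi}\Big(\nabla_\mu\phi\nabla_\nu\phi-\frac12g_{\mu\nu}(\nabla\phi)^2\Big)-\frac V2g_{\mu\nu},\tag{4}
$$
$$
\frac{dV}{d\phi}=R+2\omega\frac{\Box\phi}{\phi}-\omega\frac{(\nabla\phi)^2}{\phi^2}.\tag{5}
$$
Wherever $\nabla\phi\ne0$, equation (5) follows from (4) and matter conservation by the Bianchi identity.

For $\omega=0$, equation (5) reads $dV/d\phi=R$. If this relation is invertible, the theory is metric $f(R)$ gravity with $f=\phi R-V$ and $f_R=\phi$. The usual conditions for the absence of ghosts and tachyons are [15]
$$
f_R>0,\qquad f_{RR}>0,\qquad M^2=\tfrac13\big(f_R/f_{RR}-R\big)>0.\tag{6}
$$

If $\phi$ is light on Solar System scales, the Cassini measurement requires $\omega>40000$ [16]. This is the range adopted for GBD in [7]. We keep $\omega$ free.

## 3 Cosmological implementation

In a spatially flat Friedmann-Robertson-Walker spacetime with $H>0$, equation (4) gives
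$$
3\phi H^2+3H\dot\phi-\frac{\omega\dot\phi^2}{2\phi}=\rho+\frac V2,\tag{7}
$$
$$
-2\phi\dot H=\rho+p+\ddot\phi-H\dot\phi+\frac{\omega\dot\phi^2}{\phi}.\tag{8}
$$
Equation (8) does not contain $V$, so it constrains all potentials at once. Conversely, if a solution of (8) has $\dot\phi\neq0$, then (7) defines a single-valued $V(\phi)$ for which all the field equations hold.

Let a prime denote $d/dn$, where $n=\ln(1+z)$. We write
$$
\rho=3\mu H_0^2\big(\Omega_me^{3n}+\Omega_re^{4n}\big),\qquad\mu>0 .\tag{9}
$$
The value $\mu=1$ means that the parameters in $E$ are the true density parameters.

In parts 1 and 2 below we impose (2), with
$$
0<\delta\le\tfrac1{20},\qquad\Omega_m\ge\tfrac14,\qquad\Omega_r\ge0,\qquad\Omega_\Lambda>0 .
$$
We set $\gamma=3$ if $\Omega_r=0$ and $\gamma=4$ otherwise, and define $\varepsilon=E'/E$. The quantities $2\varepsilon$ and $2\varepsilon'$ are the mean and the variance of the exponents $0,3,4$, weighted by their terms in $E^2$. Hence
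$$
\tfrac38\le\varepsilon<\tfrac\gamma2,\qquad0<\varepsilon'\le2,\qquad\varepsilon\to\tfrac\gamma2\ \text{ as }n\to\infty .
$$

Now put $u=\phi'/\phi$ and $Q=\mu e^{2\delta n}/\phi$. Then $u=\dot G/(GH)$ with $G\propto1/\phi$, and $Q$ is the ratio of $\rho/(3\phi H^2)$ to its $\Lambda$CDM value. Equation (8) becomes
$$
u'=2\varepsilon(1-Q)-2\delta-(1+\varepsilon-\delta)u-(1+\omega)u^2,\qquad Q'=(2\delta-u)Q.\tag{10}
$$
In terms of $\ell=-\ln Q$, for which $\ell'=u-2\delta$, this is
$$
\ell''+B\ell'+(1+\omega)\ell'^2=2\varepsilon(1-\delta-Q)-c,\tag{11}
$$
where $B=1+\varepsilon+(3+4\omega)\delta$ and $c=4\delta+(2+4\omega)\delta^2$. As $n\to\infty$, the right side tends to $\gamma(Q_\infty-Q)$, with
$$
Q_\infty=1-\delta-\frac c\gamma=\frac{4\delta^2}{\gamma}(\omega_c-\omega),\qquad
\boxed{\;\omega_c=\frac{\gamma-(\gamma+4)\delta-2\delta^2}{4\delta^2}\;}\tag{12}
$$
At every finite $n$ the right side of (11) is smaller than $2\varepsilon(Q_\infty-Q)$. Also $Q_\infty<1-2\delta$.

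We call a solution *global* if it exists with $\phi>0$ for all $z\ge0$. We say that it has a *matter era* if $\liminf_{n\to\infty}Q>0$.

### *1) GBD theory*

**Result A.**

*(i) If $\omega\ge\omega_c$, no potential and no value of $\mu$ give a global solution obeying (2).*

*(ii) If $\omega<\omega_c$, then for each $u_0>0$ there is exactly one global solution $(\phi,\mu)$ with $u(0)=u_0$ and a matter era. It has $u>0$ everywhere, and $u\to2\delta$, $Q\to Q_\infty$ as $n\to\infty$. It determines a unique analytic potential on $\phi\ge1$. The value $\mu=1$ occurs in this family.*

*(iii) If in addition $u_0\le2\delta$, then $u\le2\delta$ and $V>0$ throughout.*

We first show that on any global solution
$$
u\le2\delta\quad\Longrightarrow\quad Q<Q_\infty .\tag{13}
$$
Set $w=e^{(1+\omega)\ell}$, $\nu=\omega/(1+\omega)$ and $A=\exp\int_0^nB\,dn$. Then $wQ=w^\nu$, and (11) gives
$$
(Aw')'<2(1+\omega)\,\varepsilon Aw\,(Q_\infty-Q).\tag{14}
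$$
Suppose that $w'\le0$ and $Q\ge Q_\infty$ at some point. By (14), $w'$ is negative and $Q$ increases at all later $n$. Eventually $Q-Q_\infty$ exceeds a fixed positive fraction of $Q$, so $(Aw')'\le-kAw^\nu$ for some $k>0$.

Integrate this over $[n-1,n]$. Since $w$ decreases and $B$ is bounded, we find $w'\le-k_1w^\nu$ for all large $n$, with $k_1>0$. Then $w^{1-\nu}=1/Q$ reaches zero at finite $n$, and so does $\phi$. This contradiction proves (13).

*Non-existence.* If $\omega\ge\omega_c$, then $Q_\infty\le0$, and (13) forces $w'>0$ everywhere. Thus $w\ge w(0)$, and the right side of (14) is at most a negative constant. Then $Aw'$ eventually becomes negative, which is impossible. This proves (i).

*Existence.* Let $\omega<\omega_c$ and $\ell_\infty=-\ln Q_\infty$. We use the theorem on lower and upper solutions [17], in the following form.

Let $\ell_-\le\ell_+$ be $C^2$ functions on $[0,T]$ with $\ell_-''\ge\mathcal G(n,\ell_-,\ell_-')$ and $\ell_+''\le\mathcal G(n,\ell_+,\ell_+')$. Suppose that $\mathcal G$ is continuous and $|\mathcal G|\le C(1+\ell'^2)$ between them. Then $\ell''=\mathcal G$ has a solution between them with $\ell(T)=\ell_-(T)$, for any prescribed $\ell'(0)\in[\ell_+'(0),\ell_-'(0)]$. One may instead prescribe any $\ell(0)\in[\ell_-(0),\ell_+(0)]$. For $T\ge1$, Nagumo's estimate bounds $|\ell'|$ in terms of $C$ and $\sup|\ell|$ alone.

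The function $\ell_-=\ell_\infty-u_0e^{-n}$ is a lower solution. Indeed, it makes the left side of (11) positive, because $B>1$, and the right side negative.

For an upper solution, write the first equation in (10) as $u'=F(n,u)-2\varepsilon Q$. The function $F$ decreases in $u\ge0$. Moreover $F(n,0)=2(\varepsilon-\delta)\ge0.65$ and $F(n,2\delta)\to\gamma Q_\infty>0$. We can therefore choose $\eta>0$ and a smooth non-decreasing function $u_+$ such that

- $u_+(0)=0$, and $u_+=2\delta$ for large $n$;
- $u_+'\le\eta$ and $F(n,u_+)\ge2\eta$ everywhere.

It suffices to keep $u_+=0$ until $F(n,2\delta)\ge2\eta$ and then to raise it slowly. Take
$$
\ell_+=L+\int_n^\infty(2\delta-u_+)\,dn ,
$$
with $L\ge\ell_\infty$ and $4e^{-L}\le\eta$. Then $\ell_+''\le\eta\le F(n,u_+)-2\varepsilon e^{-\ell_+}$, as required.

Both $\ell_\pm$ are bounded, and $\ell_+'(0)\le u_0-2\delta\le\ell_-'(0)$. Letting $T\to\infty$ and applying the Arzelà-Ascoli theorem gives a bounded global solution with $u(0)=u_0$. Its initial value fixes $\mu=Q(0)$.

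To obtain $\mu=1$, replace $u_0$ by $\ell_\infty$ in $\ell_-$ and prescribe $\ell(0)=0$. By (13) the resulting solution has $u(0)>2\delta$, so it belongs to the family.

*Limit and uniqueness.* Consider any global solution with a matter era. Then $\ell$ is bounded above, and (13) gives $\ell\ge\min\{\ell(0),\ell_\infty\}$. Hence $\ell'$ and $\ell''$ are bounded too.

Translate $\ell$ along a sequence on which it tends to its upper limit. A subsequence converges to a solution of the limiting autonomous equation with a maximum at the origin. Evaluating that equation at the origin gives $\limsup\ell\le\ell_\infty$. In the same way $\liminf\ell\ge\ell_\infty$. So $\ell\to\ell_\infty$ and, since $\ell''$ is bounded, $\ell'\to0$.

Let $d=\ell_1-\ell_2$ be the difference of two such solutions with the same $u_0$. Then $d'(0)=0$ and $d\to0$. At a positive maximum of $d$, including one at $n=0$, we would have $d'=0$ and $d''=2\varepsilon(e^{-\ell_2}-e^{-\ell_1})>0$. This is impossible. Exchanging the two solutions shows that $d=0$.

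*Monotonicity of $\phi$.* Suppose that $u$ has a first zero at $n_1$, and put $\varepsilon_1=\varepsilon(n_1)$ and $h=n-n_1$. From $u'(n_1)\le0$ we get
$$
Q(n_1)\ge1-\delta/\varepsilon_1\ge1-8\delta/3 .
$$
While $u\le2\delta$, the function $Q$ does not decrease, so
$$
u'+(1+\varepsilon-\delta)u\le2\delta\,\frac{\varepsilon-\varepsilon_1}{\varepsilon_1}\le\frac{4\delta h}{\varepsilon_1}.
$$
Thus $u\le2\delta h^2/\varepsilon_1$, which keeps $u\le2\delta$ up to $h=\sqrt{\varepsilon_1}$.

Over this interval $\ln Q$ grows by at least $\frac43\delta\sqrt{\varepsilon_1}>0.81\,\delta$. On the other hand, $\ln[(1-2\delta)/(1-8\delta/3)]<0.77\,\delta$. At the end of the interval we therefore have $Q>1-2\delta>Q_\infty$, contrary to (13).

Hence $u>0$, and $\phi$ maps $[0,\infty)$ analytically and invertibly onto $[1,\infty)$. Equation (7) now gives the potential,
$$
V=6\phi H^2\Big[1-u-\frac{\omega u^2}{6}-Q\Big(1-\frac{\Omega_\Lambda}{E^2}\Big)\Big],\tag{15}
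$$
and (ii) is proved.

*Positivity of $V$.* Let $u_0\le2\delta$. By (13), $Q$ starts below $Q_\infty$ and can never reach it. Suppose that $\ell'>0$ on a maximal interval $(n_1,n_2)$. The interval is finite, because $\ell>\ell_\infty$ and $\ell\to\ell_\infty$. At its ends $\ell'=0$ and $\ell''(n_1)\ge0\ge\ell''(n_2)$, so (11) gives
$$
Q(n_1)\le1-\delta-\frac{c}{2\varepsilon(n_1)}<1-\delta-\frac{c}{2\varepsilon(n_2)}\le Q(n_2).
$$
This contradicts $\ell'>0$. Hence $u\le2\delta$, and the bracket in (15) exceeds
$$
1-2\delta-\tfrac23\omega\delta^2-Q_\infty=\Big(\frac4\gamma-1\Big)\delta+\Big(\frac{2+4\omega}{\gamma}-\frac{2\omega}3\Big)\delta^2>0 .
$$
This proves (iii).

For every $u_0$ the bracket tends to this same constant. Thus $V\propto\phi^{\gamma/2\delta}$ at large $\phi$, which is an exponential potential in the Einstein frame. The type of potential assumed in [7] is therefore the correct asymptotic form, with its slope fixed by $\delta$ and $\omega$.

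The range of $\omega$ used there is excluded, however:

| $\delta$ | $\omega_c$, dust | $\omega_c$, dust and radiation |
|---|---|---|
| 0.02 | 1787 | 2399.5 |
| 0.009 | 9064 | 12123 |

In general $\omega_c<\delta^{-2}$, so $\omega>40000$ requires $\delta<0.005$.

The plots in [7] compare $H/H_0$ itself with $(1+z)^{-\delta}$, which amounts to setting $E=1$. This version fails as well. For it, (8) gives
$$
u'\le-2\delta-(1-\delta)u-(1+\omega)u^2 .
$$
Every solution diverges within $\Delta n\le2\pi[8\delta(1+\omega)-(1-\delta)^2]^{-1/2}$. For $\delta=0.02$ and $\omega\ge40000$, this happens before $z=0.09$.

### *2) $f(R)$ gravity*

Since $\omega_c>0$, Result A always applies to $\omega=0$. The curvature is
$$
R=6H_0^2e^{-2\delta n}\Big[\delta\,\Omega_re^{4n}+\big(\tfrac12+\delta\big)\Omega_me^{3n}+(2+\delta)\Omega_\Lambda\Big].\tag{16}
$$
The logarithmic derivative of the bracket increases with $n$. At $n=0$ it is at least $(3+6\delta)/(13+8\delta)$, which exceeds $4\delta$. Hence $R'/R>2\delta$, and $f=\phi R-V$ is a well-defined function of $R$. It satisfies
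$$
f_R=\phi>0,\qquad f_{RR}=\frac{\phi u}{R'}>0,\qquad M^2=\frac R3\Big(\frac{R'}{Ru}-1\Big).
$$

*For every $0<u_0\le2\delta$ we thus have an $f(R)$ theory that reproduces (2) exactly and satisfies (6) at all $z\ge0$.* It needs no separate dark energy component, and the present $\dot G/G$ can be arbitrarily small. At high curvature $f\propto R^{\gamma/(\gamma-2\delta)}$.

For $\Omega_r=0$ the solution has a closed form. Put $t=(\Omega_\Lambda/\Omega_m)e^{-3n}$, $\theta=t\,d/dt$ and $y=1/Q$. Then (11) is the linear equation
$$
\big[(\theta-\beta_+)(\theta-\beta_-)+t(\theta-\alpha_+)(\theta-\alpha_-)\big]y=-\tfrac13 ,
$$
where
$$
\alpha_\pm=\frac{1+3\delta\pm\sqrt{1-10\delta+\delta^2}}6,\qquad
\beta_\pm=\frac{5+6\delta\pm\sqrt{73-52\delta+4\delta^2}}{12}.
$$
Here $\beta_-<0$ and $1<\beta_+<2$. The matter era excludes the mode $t^{\beta_-}$, and the Frobenius series gives
$$
\begin{aligned}
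y={}&Q_\infty^{-1}\,{}_3F_2(1,-\alpha_+,-\alpha_-;1-\beta_+,1-\beta_-;-t)\\
&+C\,t^{\beta_+}\,{}_2F_1(\beta_+-\alpha_+,\beta_+-\alpha_-;1+\beta_+-\beta_-;-t).
\end{aligned}\tag{17}
$$
The constant $C$ is fixed by $y'=(u_0-2\delta)y$ at $n=0$. With $\phi=e^{2\delta n}y(n)/y(0)$, equations (15)–(17) give $f(R)$ parametrically. They extend the hypergeometric models that mimic $\Lambda$CDM [18] to $\delta>0$.

We can also answer the question left open in [8]. The approximate solution found there, $\phi\propto(1+z)^{2\delta}$, is the asymptotic form of ours. The numerical solution starts from $u_0=2\delta$ and $Q(0)=1-2\delta>Q_\infty$. These data violate (13), so that solution reaches $\phi=0$ at a finite redshift.

### *3) Arbitrary running at finite redshift*

Result A requires the power law at all redshifts. We now drop (2) and ask how low the expansion rate can be at one given redshift. Define
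$$
\kappa=2\omega+3,\qquad s=\tfrac12\ln\phi,\qquad\tilde H=H+\dot s,\qquad v=-\dot s/\tilde H,\qquad X=3\phi\tilde H^2 .
$$
The quantity $\tilde H$ is the Einstein-frame expansion rate per unit Jordan time, and $H=(1+v)\tilde H$.

Equation (8) reads
$$
\frac{d\tilde H}{dt}=\dot s\tilde H-\kappa\dot s^2-\frac{\rho+p}{2\phi}.
$$
Thus $e^{-s}\tilde H$ decreases with time. We assume $\tilde H>0$ today, so that $\tilde H>0$ and $1+v>0$ throughout the past. Equations (7) and (8) become
$$
X=\rho+\tfrac12V+\tfrac13\kappa v^2X,\tag{18}
$$
$$
(1+v)X'=(4v+2\kappa v^2)X+3(\rho+p),\qquad(1+v)s'=v.\tag{19}
$$

Consider first a single fluid, $\rho=\rho_0e^{\gamma n}$ with $\gamma=3$ or $4$, and put $g=4-\gamma$. The density parameter $\Theta=\rho/X$ obeys
$$
(1+v)(\ln\Theta)'=\gamma(1-\Theta)-gv-2\kappa v^2 ,\tag{20}
$$
and
$$
\tilde H^2=\tfrac13\rho\,e^{-J},\qquad J=2s+\ln\Theta .\tag{21}
$$
We must maximize $J$ at a given $n_f>0$ over all functions $v(n)$, for a given $\Theta(0)=\Theta_0>0$. Pontryagin's principle suggests the following candidate. We prove its optimality directly, by a verification argument of the kind standard in control theory.

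For a constant $\lambda$ and a variable $P>0$, define
$$
\bar v=\frac{2-\lambda-gP}{4\kappa P},\qquad\gamma\bar\Theta=\gamma+2\kappa\bar v^2-\frac\lambda P .\tag{22}
$$
Eliminating $\lambda$ gives
$$
2\kappa(1+\bar v)^2-\gamma\bar\Theta=2\kappa-4+2/P>0 .\tag{23}
$$
Comparing coefficients shows that, for all $v$ and $\Theta$,
$$
2v+P\big[\gamma(1-\Theta)-gv-2\kappa v^2\big]=\lambda(1+v)-P\big[2\kappa(v-\bar v)^2+\gamma(\Theta-\bar\Theta)\big].\tag{24}
$$

Given $P_0\in(0,1]$, let $v_0>-1$ be the value of $\bar v$ that solves (23) with $P=P_0$ and $\bar\Theta=\Theta_0$. Set $\lambda=2-P_0(g+4\kappa v_0)$, and define
$$
n(P)=\int_{P_0}^P\frac{1+\bar v}{\gamma P\bar\Theta}\,dP,\qquad
\bar s(P)=\int_{P_0}^P\frac{\bar v}{\gamma P\bar\Theta}\,dP .\tag{25}
$$

**Result B.** *For every $n_f>0$ there is a $P_0$ such that $\bar\Theta>0$ on $[P_0,1]$ and $n(1)=n_f$. For every potential, every solution with $\Theta(0)=\Theta_0$ satisfies*
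$$
\tilde H^2\ge\tfrac13\rho\,e^{-\bar J}\quad\text{at }n=n_f,\qquad\bar J=2\bar s(1)+\ln\bar\Theta(1).\tag{26}
$$
*Equality holds only on the history (22), (25). If $\lambda<2-g$, this history is produced by an analytic potential, so the bound is attained.*

*Choice of $P_0$.* As $P_0\to0$ we have $\lambda\to2$, and so $\gamma\bar\Theta(1/4)\to\gamma+g^2/8\kappa-8<0$. There is therefore a largest value $P_c\in(0,1)$ of $P_0$ for which $\bar\Theta$ vanishes somewhere on $[P_0,1]$.

For $P_0>P_c$, equation (23) keeps $1+\bar v$ positive and bounded away from zero. The integral $n(1)$ is continuous in $P_0$ and vanishes at $P_0=1$. By Fatou's lemma it diverges as $P_0\downarrow P_c$, because the limiting rational integrand has a pole. So it takes every positive value.

*The candidate is a solution.* Equations (22) and (25) give
$$
(1+\bar v)(\ln\bar\Theta)'=P\,\frac{d(\gamma\bar\Theta)}{dP}=\frac{\lambda-(2-\lambda)\bar v}{P}.
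$$
By (24), this equals the right side of (20) at $(\bar v,\bar\Theta)$. If $\lambda<2-g$, then $\bar v>0$ for $P\le1$. The field is then strictly monotonic, and (18) defines its potential.

*Optimality.* Compare any solution with the candidate at equal $n$. Put
$$
r=\frac{\Theta}{\bar\Theta},\qquad\tau=\frac{1+v}{1+\bar v},\qquad\Delta=2(s-\bar s)+P\ln r .
$$
Using (24) and $P'=\gamma P\bar\Theta/(1+\bar v)$, we find
$$
\Delta'=-\frac P{1+v}\Big[2\kappa(1+\bar v)^2(\tau-1)^2+\gamma\bar\Theta\,(r-1-\tau\ln r)\Big].
$$
Minimizing over $r$ and using $\ln\tau\le\tau-1$ gives
$$
r-1-\tau\ln r\ge\tau-1-\tau\ln\tau\ge-(\tau-1)^2 .
$$
By (23), it follows that $\Delta'\le0$, with equality only for $\tau=r=1$. Since $\Delta(0)=0$ and $\Delta(n_f)=J-\bar J$, Result B follows.

The integrals (25) are elementary. For $\lambda<2$, put $b=\lambda/(2-\lambda)$ and $D=\gamma-gb-2\kappa b^2$, so that $\gamma\bar\Theta=2\kappa(\bar v-b)^2+D$. Partial fractions give
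$$
\bar s(1)=I-\frac{gx}{4\kappa},\qquad n_f=x+\bar s(1),
$$
where
$$
I=\int_{\bar v(1)}^{v_0}\frac{dv}{2\kappa(v-b)^2+D},\qquad
\Big(\gamma+\frac{g^2}{8\kappa}\Big)x=\ln\frac1{P_0}+\frac12\ln\frac{\bar\Theta(1)}{\Theta_0}+\Big(2\kappa b+\frac g2\Big)I .\tag{27}
$$

As an example, take dust with $\Theta_0=0.3$, $\omega=40000$ and $z=1100$. These relations are satisfied by $D\simeq0.1084$, for which
$$
\lambda\simeq0.00846,\qquad P_0\simeq9.61\times10^{-4},\qquad\bar s(1)\simeq0.01969,\qquad\bar\Theta(1)\simeq0.99718 .
$$
Hence $\bar J/2\simeq0.0183$. The rate $\tilde H$ can lie at most 1.8% below the $\Lambda$CDM rate with the same present density, and there is a potential that attains this limit.

A weaker bound needs no root-finding and covers dust and radiation together. Let $\delta_\gamma<\omega^{-1/2}$ be the positive root of $\omega_c(\delta)=\omega$. For $\lambda=2\delta_\gamma$ one has $D=0$. Choose the constant
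$$
P_*=\frac{2-\lambda}{g+4\kappa b}=\frac{2-\lambda}{\sqrt{g^2+8\kappa\gamma}}<1 ,
$$
for which $\bar v=b$ and $\bar\Theta=0$. Then (24) gives $(2s+P_*\ln\Theta)'\le2\delta_\gamma$. If $\Theta_0\le1$, equation (20) also keeps $\Theta\le1+g^2/(8\kappa\gamma)$. Combining the two,
$$
J\le2\delta_\gamma n+\frac1{24\kappa}.\tag{28}
$$
The critical exponent of Result A therefore limits running of any shape.

For the mixture (9), assume that $V\ge0$ today and at the redshift considered. By (18), $X(0)\ge\rho(0)$, and $|v|\le\sqrt{3/\kappa}$ at that redshift.

Equation (19) is linear in $X$ and its sources. We may thus write $X=X_m+X_r$, where each part solves (19) with its own fluid and the same $v$. Taking $X_r(0)=\rho_r(0)$ makes both initial density parameters at most 1. Applying (28) to each part and adding, we obtain
$$
\frac{\mathcal H(z)}{H_0}\ge\sqrt\mu\,\Big(1-\sqrt{3/\kappa}\Big)\,e^{-1/48\kappa}\,\Big(1-\frac{\Omega_\Lambda}{E^2}\Big)^{1/2}(1+z)^{-1/\sqrt\omega}.\tag{29}
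$$

For $\mu=1$, $\omega\ge40000$ and $z=1100$, the right side exceeds 0.959. Starting from 73.04, the effective Hubble constant stays above 70.0 and cannot reach 67.4. A larger apparent fall requires $\mu<1$, that is, a true density lower than the one used in $E$.

## 4 Conclusions

We have characterized the GBD theories with $\omega\ge0$ that produce the running Hubble constant (2). An exact solution at all redshifts exists precisely when $\omega<\omega_c(\delta)$. In that range, the present value of $\dot G/G$ and the existence of a matter era fix the potential uniquely. At finite redshift and for running of any shape, (26) is a sharp single-fluid limit, and (29) is an explicit limit for dust and radiation together.

The comparison made in [7] is thereby reversed. No potential gives $\delta=0.02$, or even $\delta=0.009$, at all redshifts when $\omega>40000$. In contrast, $f(R)$ gravity reproduces both values exactly, with the correct $H_0$ and without ghost or tachyon.

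These results concern the background expansion and the conditions (6). We do not claim that the $f(R)$ solutions fit the CMB spectra or pass local tests. Their field grows asymptotically as $(1+z)^{2\delta}$, while chameleon screening tolerates only very small excursions [19]. A viable explanation of (2) within the action (3) would need both $\omega<\omega_c$ and another way to hide the scalar force.
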